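\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand\codim{\operatorname{codim}}
\newcommand\vol{\operatorname{vol}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\ind{\mathbf{1}}
\newcommand\0{\hat 0}

\begin{document}

\title{Inside-Out Polytopes, One Line at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from first principles, of Beck and Zaslavsky's
quasipolynomiality and reciprocity theorem for inside-out polytopes,
including the period, leading term, and constant term. Classical Ehrhart
theory is not assumed; it comes out as the case of no hyperplanes. The
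proof uses no triangulation, generic perturbation, Euler characteristic,
or generating function. It is one induction, whose step is that a
continuous integer-valued function on a line is constant. We also prove
the accompanying M\"obius formulas directly.
\end{abstract}

\maketitle
\tableofcontents

\section{In which we meet the theorem and its earlier proofs}
\label{intro}

We count the lattice points of a dilated polytope that has been cut up by
hyperplanes, and we do it in two ways. The open count takes the interior
points that avoid the hyperplanes. The closed count takes each point once
for every closed piece to which it belongs. The main theorem of Beck and
Zaslavsky \cite[Theorem 4.1]{BZ} says that, up to sign, these counts are
the values of a single quasipolynomial at negative and at positive
integers, and that its value at zero is the number of pieces.

Take the unit square, cut along a diagonal and dilated by $t$. The closed
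count is $(t+1)(t+2)$. At $t=0$ this gives $2$, for the two triangles.
Replacing $t$ by $-t$ gives the open count $(t-1)(t-2)$, which is the
number of proper colorings of the graph $K_2$ in $t-1$ colors. The same
construction for an arbitrary graph yields Stanley's theorem on acyclic
orientations; see \cite[Section 5]{BZ}.

The proof in \cite{BZ} applies to each piece the theorems of Ehrhart
\cite{Ehr} and Macdonald \cite{Mac}. Those theorems hold all the
difficulty, so a simpler proof has to simplify them. The usual route is
to triangulate, treat a simplex by generating functions, and correct for
overlaps. The simplest version we know is that of Beck and Sottile
\cite{BS}, who remove the overlaps by a generic translation. (There are
other routes. Sam \cite{Sam} proves a recurrence for simplices and then
triangulates and applies M\"obius inversion. Sam and Woods \cite{SW} sum
over slices of pyramids, assembled by an Euler-characteristic
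computation. Beck and Develin \cite{BD} use iterated contour integrals.
Still other proofs rest on the theory of valuations \cite{McM,PK,Law}.)

Our method is to build the cone over a polytope one generator at a time,
together with its reflected interior. The new generator need not be
independent of the old ones, so there is no reason to reduce to
simplices. To see what it does we look only at lines parallel to it,
where every set in question is an interval. Three kinds of interval
occur, and inspecting them gives a difference equation valid at all
integers. That is Lemma \ref{L:key}. Quasipolynomiality, the period, the
constant term, and reciprocity all come from that one equation.

Several ideas here have a history. The cone over a polytope is Ehrhart's.
The identity in Lemma \ref{L:key} is a pointwise form of Stanley's
reciprocity theorem for cones \cite{Sta}, and is close to the known
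congruence between a cone and its signed, reflected interior modulo
polyhedra that contain lines (see \cite{BP}). Products with one factor
for each vertex occur in the Minkowski ring of polytopes \cite{PK,Law},
and carrying a recurrence through zero to get reciprocity is Sam's
strategy for simplices \cite{Sam}. One-sided limits of indicator
functions are the tool with which Hadwiger constructed the Euler
characteristic \cite{Had}. What we believe to be new is the inductive
proof of the identity by continuity.

Beck and Zaslavsky's other principal result expresses the two counts by
M\"obius functions \cite[Theorems 3.1 and 4.2]{BZ}. We prove it in Section
\ref{mobius} by the classical method of deletion and restriction
\cite{Zas}, applied to indicator functions. The main theorem, in Section
\ref{ehr}, does not depend on that section. We close by comparing our
proof with Beck and Sottile's.

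\section{In which we fix the vocabulary}
\label{defs}

We write $\ind_X$ for the indicator function of a set $X$, $\bar X$ for
its closure, and $X^\circ$ for its relative interior. We take for granted
three elementary facts about convex sets.
\begin{enumerate}
\item[(a)] If $X$ is convex, $x\in\bar X$, and $y\in X^\circ$, then the
segment $(x,y]$ lies in $X^\circ$. Consequently an open convex set is the
interior of its closure.
\item[(b)] A bounded intersection of finitely many closed half spaces is
the convex hull of its vertices, and each vertex is the intersection of
some of the bounding hyperplanes.
\item[(c)] If $K\subseteq\bbR^d$ is a polytope, the Riemann sums
$t^{-d}\,\#(tK\cap\bbZ^d)$ tend to $\vol K$ as $t\to\infty$.
\end{enumerate}

An \emph{arrangement} $\cH$ is a finite set of affine hyperplanes in
$\bbR^d$. (The whole space is not allowed as a hyperplane; the theorems
of \cite{BZ} that we prove exclude it too.) A \emph{flat} is a nonempty
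intersection of members of $\cH$. The flats, ordered by reverse
inclusion, form a poset $\cL(\cH)$ with least element $\0=\bbR^d$. The
\emph{M\"obius numbers} $\mu(\0,u)$ are determined by the recursion
\begin{equation}\label{E:mu}
\sum_{u\le s}\mu(\0,u)=
\begin{cases}1&\text{if }s=\0,\\ 0&\text{if }s\ne\0.\end{cases}
\end{equation}

Let $C$ be a bounded, full-dimensional convex set. An \emph{open region}
of $(C,\cH)$ is a component $R$ of $C^\circ\setminus\bigcup\cH$, and
$\bar R$ is a \emph{closed region}. Thus $R=C^\circ\cap Q$, where $Q$ is
the intersection of one open side of each hyperplane. By (a),
$\bar R=\bar C\cap\bar Q$ and $R$ is the interior of $\bar R$. Also by
(a), $C^\circ\cap Q$ is dense in $C\cap Q$, so starting from the
components of $C\setminus\bigcup\cH$, as in \cite{BZ}, gives the same
closed regions.

For a locally finite set $D\subseteq\bbR^d$, the \emph{closed} and
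\emph{open enumerators} are
\[
E_{C,\cH}(D):=\sum_R\#(D\cap C\cap\bar R),\qquad
E^\circ_{C,\cH}(D):=\#\big(D\cap C\setminus{\textstyle\bigcup}\cH\big).
\]
The first counts each point of $D\cap C$ with its \emph{multiplicity},
the number of closed regions containing it. We call $\cH$
\emph{transverse} to $C$ if every flat that meets $\bar C$ meets
$C^\circ$.

\section{In which one list of flats does two jobs}
\label{mobius}

\begin{thm}[{\cite[Theorem 3.1]{BZ}}]\label{T:mobius}
For $C$, $\cH$, and $D$ as above,
\begin{equation}\label{E:open}
E^\circ_{C,\cH}(D)=\sum_{u\in\cL(\cH)}\mu(\0,u)\,\#(D\cap C\cap u)
\end{equation}
and
\begin{equation}\label{E:closed}
E_{C,\cH}(D)=\sum_{\substack{u\in\cL(\cH)\\ u\cap C^\circ\ne\varnothing}}
|\mu(\0,u)|\,\#(D\cap C\cap u).
\end{equation}
\end{thm}

If $\cH$ is transverse to $C$, the flats omitted from \eqref{E:closed}
miss $C$ altogether, so the sum may run over all of $\cL(\cH)$. That is
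the form stated in \cite{BZ}.

\begin{proof}[Proof of Equation \eqref{E:open}]
Let $s$ be the smallest flat containing a given point of $D\cap C$. The
point contributes $\sum_{u\le s}\mu(\0,u)$ to the right side. By
\eqref{E:mu} this is $1$ if it lies on no hyperplane and $0$ otherwise.
\end{proof}

For the second equation we cut with one hyperplane at a time. A
hyperplane $h$ \emph{cuts} a relatively open convex set $R$ if it meets
$R$ without containing it. Then $R$ falls into two sides $R^+,R^-$, of
the same dimension as $R$, and a section $R^0=R\cap h$, of dimension one
less. By (a), their closures are the intersections of $\bar R$ with the
two closed half spaces and with $h$. Hence
\begin{equation}\label{E:cut}
\ind_{R^+}+\ind_{R^-}=\ind_R-\ind_{R^0},\qquad
\ind_{\overline{R^+}}+\ind_{\overline{R^-}}
=\ind_{\bar R}+\ind_{\overline{R^0}}.
\end{equation}
For a nonempty, relatively open convex set $U$, let $\cR(U,\cH)$ be the
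set of components left when we remove from $U$ the hyperplanes of $\cH$
that do not contain it. These components are convex and relatively open,
with the same affine span as $U$.

\begin{lem}\label{L:list}
There is a list $u_1,\dots,u_N$ of flats that meet $U$, repetitions
allowed, such that
\begin{align*}
\sum_{R\in\cR(U,\cH)}(-1)^{\dim R}\,\ind_R
 &=\sum_i(-1)^{\dim(U\cap u_i)}\,\ind_{U\cap u_i},\\
\sum_{R\in\cR(U,\cH)}\ind_{\bar R}&=\sum_i\ind_{\bar U\cap u_i}.
\end{align*}
\end{lem}

\begin{proof}
We use induction on $\#\cH$, for all $U$ at once. If $\cH$ is empty, list
only $\bbR^d$. Otherwise choose $h\in\cH$ and let
$\cH'=\cH\setminus\{h\}$. If $h$ cuts no member of $\cR(U,\cH')$, then it
contains $U$ or misses every member, so $\cR(U,\cH)=\cR(U,\cH')$ and the
old list serves.

If $h$ cuts some member, then $U\cap h$ has a point lying only on those
hyperplanes of $\cH'$ that contain $U$. So the same hyperplanes of $\cH'$
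contain $U\cap h$ as contain $U$, and $\cR(U\cap h,\cH')$ consists of the
sections $R^0$ of the members that are cut. By \eqref{E:cut}, each left
side for $(U,\cH)$ is the sum of those for $(U,\cH')$ and
$(U\cap h,\cH')$. Take the list for the first pair and append $u\cap h$
for each $u$ in the list for the second. Both identities follow, since
$\overline{U\cap h}=\bar U\cap h$.
\end{proof}

\begin{proof}[Proof of Equation \eqref{E:closed}]
Take $U=C^\circ$, and let $a_u$ be the number of times $u$ is listed.
Given a flat $s$ that meets $U$, choose a point of $U\cap s$ lying only
on the hyperplanes that contain $s$. At that point the first identity of
the lemma says that $\sum_{u\le s}(-1)^{\codim u}a_u$ is $1$ if $s=\0$
and $0$ otherwise. This is the recursion \eqref{E:mu}, so
$\mu(\0,u)=(-1)^{\codim u}a_u$, and therefore $a_u=|\mu(\0,u)|$, for
every flat $u$ that meets $U$. Now sum the second identity over
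$D\cap C$.
\end{proof}

The proof in \cite{BZ} quotes Zaslavsky's count of regions and Rota's
sign theorem. Neither is needed here, because the same nonnegative
integers $a_u$ appear in both identities.

\section{In which continuity proves reciprocity}
\label{ehr}

Now let $D$ be a lattice of full rank in $\bbR^d$, with the origin chosen
in $D$. Let $P$ be a closed, full-dimensional convex polytope. The pair
$(P,\cH)$ is a \emph{$D$-fractional inside-out polytope} if the vertices
of $P$ and the hyperplanes of $\cH$ are rational with respect to a basis
of $D$. We do not assume transversality. A \emph{vertex} of $(P,\cH)$ is
a point of $P$ that is an intersection of hyperplanes drawn from $\cH$
and the facet hyperplanes of $P$. The \emph{denominator} is the least
positive integer $p$ such that $pv\in D$ for every vertex $v$. For
positive integers $t$ we put
\[
E_{P,\cH}(t):=E_{P,\cH}(t^{-1}D),\qquad
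E^\circ_{P^\circ,\cH}(t):=E^\circ_{P^\circ,\cH}(t^{-1}D).
\]
A \emph{quasipolynomial with period dividing $p$} is a function given by
a polynomial on each residue class modulo $p$. Those polynomials define
it at all integers. We write $\vol_D$ for the volume that gives a
fundamental domain of $D$ measure $1$.

\begin{thm}[{\cite[Theorem 4.1]{BZ}}]\label{T:main}
Let $(P,\cH)$ be a $D$-fractional inside-out polytope in $\bbR^d$ with
denominator $p$. Both $E_{P,\cH}$ and $E^\circ_{P^\circ,\cH}$ are
quasipolynomials with period dividing $p$ and leading term
$(\vol_DP)\,t^d$. The value $E_{P,\cH}(0)$ is the number of regions of
$(P,\cH)$, and
\[
E^\circ_{P^\circ,\cH}(t)=(-1)^dE_{P,\cH}(-t).
\]
\end{thm}

The proof rests on one lemma, which does not mention a lattice. Call the
last coordinate in $\bbR^{d+1}$ the \emph{height}, and let
$w_1,\dots,w_n$ be any vectors of positive height. For $0\le k\le n$ let
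$V_k$ be the linear span of $w_1,\dots,w_k$, and put
\[
A_k:=\Big\{\sum_{i\le k}\lambda_iw_i:\text{all }\lambda_i\ge0\Big\},
\qquad
B_k:=\Big\{\sum_{i\le k}\lambda_iw_i:\text{all }\lambda_i<0\Big\},
\]
so that $V_0=A_0=B_0=\{0\}$. Both sets are convex. The set $A_k$ is
closed, because a bound on the height bounds the $\lambda_i$. The set
$B_k$ is open in $V_k$, being the image of an open orthant under a linear
map onto $V_k$. Define
\[
f_k:=\ind_{A_k}-(-1)^{\dim V_k}\,\ind_{B_k},\qquad
(\Delta_if)(y):=f(y)-f(y-w_i).
\]

\begin{lem}\label{L:key}
$\Delta_k\cdots\Delta_1f_k=0$ for $0\le k\le n$.
\end{lem}

\begin{proof}
We use induction, starting from $f_0=0$. Let $k\ge1$, and identify an
arbitrary line $\{y+sw_k:s\in\bbR\}$ with $\bbR$ by the parameter $s$. On
this line, $A_k$ comes from $A_{k-1}$ by adding all nonnegative numbers,
and $B_k$ comes from $B_{k-1}$ by adding all negative numbers. If an old
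set misses the line, so does the new one. Otherwise the possibilities are
these:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|l}
 &\text{old}&\text{new}&\text{hence, on the line,}\\ \hline
A&[a,b]&[a,\infty)&\ind_{A_k}-\ind_{A_{k-1}}=\ind_{(b,\infty)}\\
B,\text{ if }w_k\in V_{k-1}&(a,b)&(-\infty,b)
 &\ind_{B_k}-\ind_{B_{k-1}}=\ind_{(-\infty,a]}\\
B,\text{ if }w_k\notin V_{k-1}&\{b\}&(-\infty,b)
 &\ind_{B_k}+\ind_{B_{k-1}}=\ind_{(-\infty,b]}
\end{array}
\]
(We allow $b=\infty$ in the first row and $a=-\infty$ in the second; the
last entry is then zero. The other endpoints are finite, because height
increases along the line and is nonnegative on $A_{k-1}$ and nonpositive
on $B_{k-1}$.)

The column of new sets shows that $f_k$ is continuous from the right.
Since $\dim V_k=\dim V_{k-1}$ in the second row and
$\dim V_k=\dim V_{k-1}+1$ in the third, the last column shows that
$f_k-f_{k-1}$ is continuous from the left. These properties hold on every
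line parallel to $w_k$, so they are preserved by translation and hence by
each $\Delta_i$. By the induction hypothesis,
\[
\Delta_{k-1}\cdots\Delta_1f_k=\Delta_{k-1}\cdots\Delta_1(f_k-f_{k-1}).
\]
This function is therefore continuous from both sides on every line
parallel to $w_k$. Its values are integers, so it is constant on each
such line, and $\Delta_k$ annihilates it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose coordinates so that $D=\bbZ^d$. Let $R$ be an open region. By (b),
$\bar R$ is the convex hull of some vertices $v_1,\dots,v_n$ of
$(P,\cH)$. Apply the lemma to the integer vectors $w_i=(pv_i,p)$. They
span $\bbR^{d+1}$, so $f_n=\ind_{A_n}+(-1)^d\ind_{B_n}$.

The slice of $A_n$ at height $1$ is $\bar R$. That of $-B_n$ consists of
the convex combinations of the $v_i$ with all weights positive, and it
equals $R$. Indeed, it is an open subset of $\bar R$, and any point of
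$R$ can be written as $\varepsilon c+(1-\varepsilon)z$, where $c$ is the
average of the $v_i$, $z\in\bar R$, and $\varepsilon>0$ is small.
Therefore, for every integer $t$,
\[
L_R(t):=\sum_{x\in\bbZ^d}f_n(x,t)=
\begin{cases}
\#(t\bar R\cap\bbZ^d)&\text{if }t>0,\\
1&\text{if }t=0,\\
(-1)^d\,\#(|t|R\cap\bbZ^d)&\text{if }t<0.
\end{cases}
\]

Subtracting $w_i$ carries the integer points of height $t$ bijectively to
those of height $t-p$. So when we sum the identity of Lemma \ref{L:key}
over the integer points of height $t$, each $\Delta_i$ becomes the
difference of step $p$, and we get
\[
\sum_{j=0}^n(-1)^j\binom nj L_R(t-jp)=0\qquad\text{for all }t\in\bbZ.
\]
A doubly infinite sequence whose $n$th difference vanishes is a
polynomial. Thus $L_R$ is a quasipolynomial on all of $\bbZ$, with period
dividing $p$.

The same then holds for $L:=\sum_RL_R$. Its value at $0$ is the number of
regions, and for $t>0$ we have
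\[
L(t)=E_{P,\cH}(t),\qquad L(-t)=(-1)^dE^\circ_{P^\circ,\cH}(t).
\]
Finally, (c) gives $t^{-d}L(t)\to\sum_R\vol\bar R=\vol P$ as
$t\to\infty$. Hence on every residue class $L(t)$ has leading term
$(\vol P)\,t^d$, and so does $(-1)^dL(-t)$.
\end{proof}

\begin{exam}
For $P=[0,1]$ with no hyperplanes, $w_1=(0,1)$ and $w_2=(1,1)$. Then $f_1$
is the indicator function of the line $x=0$, and
\[
f_2(x,t)=\ind_{\{0\le x\le t\}}-\ind_{\{t<x<0\}}
=\ind_{\{x\ge0\}}-\ind_{\{x>t\}}.
\]
In the last expression $\Delta_1$ annihilates the first term and
$\Delta_2$ the second. Summing over $x$ gives $L(t)=t+1$ for every
integer $t$.
\end{exam}

The remaining general theorem is now immediate.

\begin{thm}[{\cite[Theorem 4.2]{BZ}}]\label{T:ehrmobius}
Let $D$, $P$, and $\cH$ be as in Theorem \ref{T:main}, but allow $P$ to
lack part of its boundary. Write $E_X(t):=\#(X\cap t^{-1}D)$. Then for
positive integers $t$,
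\[
E^\circ_{P^\circ,\cH}(t)=\sum_{u\in\cL(\cH)}\mu(\0,u)\,E_{P^\circ\cap u}(t),
\]
and, provided that $\cH$ is transverse to $P$,
\[
E_{P,\cH}(t)=\sum_{u\in\cL(\cH)}|\mu(\0,u)|\,E_{P\cap u}(t).
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{T:mobius} to the set $t^{-1}D$, with $C=P^\circ$ in
\eqref{E:open} and $C=P$ in \eqref{E:closed}.
\end{proof}

\section{In which we take stock}
\label{stock}

To reach Theorem \ref{T:main} by way of \cite{BS}, one forms the cone over
a region and then takes four steps:
\begin{enumerate}
\item triangulate the cone without adding rays, by a separate existence
theorem;
\item find a small translation that, together with its negative, moves
all walls off the lattice and selects exactly the lattice points of the
open and of the closed cone;
\item tile each simplicial cone by parallelepipeds and compare the two
resulting rational functions;
\item convert the identity of rational functions into statements about a
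quasipolynomial at positive, zero, and negative arguments.
\end{enumerate}
Lemma \ref{L:key} replaces the first three steps by an inspection of
intervals. It also removes the fourth, since the counting function is
defined at all integers from the start. The decomposition does give
something that our argument does not, namely the nonnegativity of the
numerator of the Ehrhart series, but that is no part of Theorem
\ref{T:main}.

The rational functions can be recovered if one wants them. For integer
vectors $w_i$ of positive height, Lemma \ref{L:key} says, coefficient by
coefficient, that
\[
\prod_{i=1}^n(1-z^{w_i})\sum_{m\in A_n\cap\bbZ^{d+1}}z^m
=(-1)^{\dim V_n}\prod_{i=1}^n(1-z^{w_i})\sum_{m\in B_n\cap\bbZ^{d+1}}z^m .
\]
The exponents have height bounded below on the left and bounded above on
the right, with finitely many at each height. So the two sides are one
and the same Laurent polynomial. As $B_n=-A_n^\circ$, this is Stanley's
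reciprocity theorem \cite{Sta} for the cone $A_n$, together with the
rationality of both series.

\end{document}
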